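# The maximal irredundant sets of every graph can be listed in incremental polynomial time

Claude

*Autonomous unpublished manuscript*

**Abstract.** The maximal irredundant sets of a hypergraph cannot be listed in output-polynomial time unless P = NP. The problem for graphs was open and was expected to be intractable as well. We show that it is tractable: the maximal irredundant sets of an arbitrary graph can be listed in incremental polynomial time and polynomial space. The key is an extremal inequality. If a graph has a set of $k$ vertices, each with two private neighbours, then it has at least $2^{k/4}$ maximal irredundant sets. We also show that the minimal redundant sets of a bipartite graph cannot be listed in output-polynomial time unless P = NP. Together these results decide output-polynomial solvability in every case left open by Castelo, Chalopin, Defrain and Vilmin.

## 1. Introduction

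Let $G$ be a graph and $x\in I\subseteq V(G)$. A vertex $y$ is a *private neighbour* of $x$ with respect to $I$ if $N[y]\cap I=\{x\}$. The case $y=x$ is allowed. The set $I$ is *irredundant* if each of its elements has a private neighbour, and *redundant* otherwise. Every maximal independent set is a minimal dominating set, and every minimal dominating set is a maximal irredundant set [6].

In a hypergraph, a vertex set $I$ is irredundant if for each $x\in I$ some edge meets $I$ exactly in $x$. A set of edges is irredundant if each of them contains a vertex lying in none of the others.

A listing algorithm is *output-polynomial* if its running time is polynomial in the input size and the number of solutions. It runs in *incremental polynomial time* if, in addition, the $j$-th solution appears within time polynomial in the input size and $j$.

### Previous results

In 2015 Uno asked for the complexity of listing maximal irredundant and minimal redundant sets [2]. Boros and Makino [4] proved that for hypergraphs neither problem is output-polynomial unless P = NP, even if all edges have size at most three.

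For graphs, maximal irredundant sets were known to be listable with polynomial delay in the following classes:

- split graphs (Uno [2], with a proof in [5]);
- graphs of bounded degeneracy (Conte, Kanté, Marino and Uno [7]);
- permutation and circular-permutation graphs (Blind, Creignou and Olive [1]);
- strongly orderable graphs (Castelo, Chalopin, Defrain and Vilmin [5]).

The general case is posed as an open problem in [7] and in [5, Question 1.2]. The authors of [5] expected intractability. They showed that the co-bipartite case is as hard as the general one, and left the bipartite case open too. To my knowledge, not even an output-quasi-polynomial algorithm was known in any of these three cases.

For minimal redundant sets, [5] proves hardness on split and co-bipartite graphs and polynomial delay on $(C_3,C_5,C_6,C_8)$-free graphs. The bipartite case is left open [5, Question 5.1].

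### New results

Let $n$ be the number of vertices and $\mu$ the number of maximal irredundant sets. The notation $O^*$ hides factors polynomial in $n$. All algorithms are deterministic, and logarithms are to base 2.

**Theorem 1.** *The maximal irredundant sets of an arbitrary graph can be listed without repetition, in space polynomial in $n$, with either of the following guarantees.*

*(a) The total time is $O^*(\mu^{11})$.*

*(b) The $j$-th set is output within time $O^*(j^{38})$ for every $j\le\mu$, and the total time is $O^*(\mu^{38})$.*

This contrasts with the subfamily of minimal dominating sets. Listing those is equivalent to hypergraph dualization [8]. By a recent reduction of Kobayashi, Kurita and Wasa [9], an output-polynomial algorithm for them would solve $k$-variable 3-SAT in time $2^{O(k^{2/3}\log^{1/3}k)}$.

Call a set $D$ *doubly irredundant* if each of its elements has at least two private neighbours with respect to $D$. Theorem 1 rests on the following inequality.

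**Theorem 2.** *Every doubly irredundant set $D$ satisfies $|D|\le 4\log\mu$.*

This is tight up to the constant: a disjoint union of $k$ edges has $\mu=2^k$ and a doubly irredundant set of size $k$.

For a hypergraph, the maximal irredundant vertex sets are hard to list, and by transposition so are the maximal irredundant edge sets [4]. The hardness disappears when both families are requested together.

**Theorem 3.** *The maximal irredundant vertex sets and the maximal irredundant edge sets of a hypergraph can be listed together in incremental polynomial time and polynomial space.*

Finally, we settle the remaining question on redundant sets.

**Theorem 4.** *It is NP-complete to decide whether a bipartite graph has a minimal redundant set of size at least 9, even if all but two vertices have degree at most 6. Unless P = NP, the minimal redundant sets of such graphs cannot be listed in output-polynomial time.*

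### Method

We use the classical search tree for independence systems [10, 12], which was applied to irredundant sets in [5, 7]. There is a known obstacle. Unless P = NP, the children of a node cannot be listed in time polynomial in $n$ and *the number of children*, even in bipartite graphs [5, Theorem 5.2].

We instead charge the work at a node to *all* maximal irredundant sets of the graph. Each child is described by a member of each of two easily listed families. Both families map to maximal irredundant sets, and each fibre has size at most $2^{|D|}$ for some doubly irredundant set $D$. By Theorem 2, both families have size polynomial in $\mu$.

## 2. Setting

We use only the symmetry of adjacency, so we prove Theorems 1 and 2 in that generality. Let $V=\{v_1,\dots,v_n\}$, $n\ge1$, carry a symmetric relation $\sim$, where $x\sim x$ is allowed. Put
$$\Gamma(y)=\{x: x\sim y\},\qquad \Gamma(W)=\bigcup_{w\in W}\Gamma(w).$$
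For a graph, take $\Gamma(y)=N[y]$.

We say that $y$ is *private for $x$ in $I$* if $\Gamma(y)\cap I=\{x\}$. Irredundant and doubly irredundant sets are defined as before. A *solution* is a maximal irredundant subset of $V$, and $\mu$ is the number of solutions.

If $y$ is private for $x$ in $I$ and $x\in I'\subseteq I$, then $y$ is private for $x$ in $I'$. We use this throughout. In particular, subsets of irredundant sets are irredundant. Irredundance can be tested in polynomial time.

Let $V_i=\{v_1,\dots,v_i\}$. Let $\mathcal M_i$ be the family of sets that are maximal among the irredundant subsets of $V_i$. Private neighbours may always lie anywhere in $V$.

For an irredundant $I\subseteq V_i$, define $\operatorname{ext}_i(I)\in\mathcal M_i$ by scanning $v_1,\dots,v_i$ and adding each element that preserves irredundance. Write $\operatorname{ext}=\operatorname{ext}_n$. Thus $\operatorname{ext}(I)$ is a solution containing $I$, computable in polynomial time.

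Whenever an algorithm chooses a private neighbour, it takes the first one. A procedure *emits* a solution by writing it to a stream that may contain repetitions. The stream is not stored.

## 3. Doubly irredundant sets are small

Let $(P_i^0,P_i^1)_{i\in J}$ be finitely many pairs of subsets of $V$. For $\sigma\in\{0,1\}^J$ put $P(\sigma)=\bigcup_{i\in J}P_i^{\sigma_i}$. A set *covers* the index $i$ if it contains $P_i^0\cup P_i^1$.

**Lemma 5.** *Suppose that every $P(\sigma)$ is irredundant and that $\operatorname{ext}(P(\sigma))$ takes at most $t$ distinct values. Then one of these values covers all but at most $\log t$ indices.*

*Proof.* Some value $M$ arises from at least $2^{|J|}/t$ vectors $\sigma$. If $M$ does not cover $i$, all these vectors agree in coordinate $i$. So if $u$ indices are uncovered, then $2^{|J|-u}\ge 2^{|J|}/t$. ∎

The next lemma doubles the size of a doubly irredundant set, up to a loss controlled by the number of solutions encountered.

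**Lemma 6 (doubling).** *Let $D$ be doubly irredundant and partitioned into nonempty blocks $K_1,\dots,K_m$, each of size at most $\beta$. In time $O^*(2^m)$ and polynomial space, one can emit a sequence of solutions and compute a doubly irredundant set $D'$ with*
$$|D'|\ \ge\ 2\,\bigl(|D|-2\beta\log t\bigr),$$
*where $t$ is the number of distinct solutions emitted.*

*Proof.* For each $x\in D$ choose distinct elements $c_0(x),c_1(x)$ that are private for $x$ in $D$. For $x,x'\in D$ and $\varepsilon\in\{0,1\}$ we have
$$x\sim c_\varepsilon(x')\iff x=x'. \tag{1}$$
In particular, the $2|D|$ elements $c_\varepsilon(x)$ are distinct.

*First round.* Let $P_i^\varepsilon=\{c_\varepsilon(x):x\in K_i\}$. For each $x\in D$, the set $P(\sigma)$ contains exactly one of $c_0(x),c_1(x)$. By (1), $x$ is private for that element in $P(\sigma)$. Hence every $P(\sigma)$ is irredundant.

Emit all sets $\operatorname{ext}(P(\sigma))$ and keep one, $M_1$, that covers the most indices. Let $J$ be the set of indices it covers, and let $D_1=\bigcup_{i\in J}K_i$. Lemma 5 gives
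$$|D_1|\ge |D|-\beta\log t.$$

*Second round.* For $x\in D_1$, both $c_0(x)$ and $c_1(x)$ belong to the irredundant set $M_1$. Choose $s_\varepsilon(x)$ private for $c_\varepsilon(x)$ in $M_1$.

Within $\{c_\varepsilon(x'):x'\in D_1,\ \varepsilon\in\{0,1\}\}$, the only neighbour of $s_\varepsilon(x)$ is $c_\varepsilon(x)$, while the neighbours of $x$ are exactly $c_0(x)$ and $c_1(x)$. So the elements $x,s_0(x),s_1(x)$, for $x\in D_1$, form a set $Y$ of $3|D_1|$ distinct elements. Moreover,
$$\Gamma(c_\varepsilon(x))\cap Y=\{x,\ s_\varepsilon(x)\}\qquad(x\in D_1). \tag{2}$$

For $i\in J$ put
$$Q_i^0=K_i,\qquad Q_i^1=\{s_0(x),s_1(x):x\in K_i\}.$$
Each $Q(\sigma)$ is a subset of $Y$ containing exactly one element of each pair $\{x,s_\varepsilon(x)\}$. By (2), it is irredundant.

Emit all sets $\operatorname{ext}(Q(\sigma))$ and keep one, $M_2$, that covers the most indices of this second family. Let $D_2$ be the union of the corresponding blocks $K_i$. Lemma 5 gives
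$$|D_2|\ge |D|-2\beta\log t.$$

*The new set.* Let $D'=\{s_0(x),s_1(x):x\in D_2\}$, so that $|D'|=2|D_2|$. Fix $s=s_\varepsilon(x)\in D'$.

Since $D'\subseteq Y\setminus D_1$, equation (2) shows that $c_\varepsilon(x)$ is private for $s$ in $D'$. Since $D'\subseteq M_2$, there is also an element $y$ private for $s$ in $M_2$, and hence in $D'$. We have $y\ne c_\varepsilon(x)$, because $c_\varepsilon(x)$ has two neighbours in $M_2$, namely $x$ and $s$. Thus $D'$ is doubly irredundant.

The two rounds process at most $2^{m+1}$ vectors, one at a time. This gives the time and space bounds. ∎

**Proof of Theorem 2.** Let $D$ be a doubly irredundant set of maximum size. Apply Lemma 6 with singleton blocks. Since $t\le\mu$,
$$|D|\ge|D'|\ge 2|D|-4\log\mu. \qquad ∎$$

For incremental time we need an algorithmic form of this inequality.

**Corollary 7.** *Let $\ell\ge1$ be an integer. Given a doubly irredundant set $D$ with $|D|\ge 8\ell$, one can emit more than $2^\ell$ distinct solutions in time $O^*(2^{8\ell})$ and polynomial space.*

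*Proof.* Partition $D$ into $8\ell$ nonempty blocks of size at most
$$\beta=\lceil |D|/(8\ell)\rceil<|D|/(4\ell),$$
and apply Lemma 6. If $|D'|>|D|$, replace $D$ by $D'$ and repeat. Otherwise stop. There are at most $n$ applications.

An application that emits at most $2^\ell$ distinct solutions yields $|D'|\ge2(|D|-2\beta\ell)>|D|$. So the last application emits more than $2^\ell$ distinct solutions. ∎

## 4. Inserting one element

Fix an irredundant set $S$ and an element $r\notin S$. For each $x\in S$ choose $p(x)$ private for $x$ in $S$. The map $p$ is injective. Split $S$ according to whether $r$ spoils this private neighbour:
$$A=\{x\in S:p(x)\sim r\},\qquad B=S\setminus A.$$
Define two families:
$$\mathcal E=\{E\subseteq A:\ E\cup\{r\}\text{ is irredundant}\},$$
$$\mathcal U=\{B\cap\Gamma(W):\ W\subseteq V\setminus p(B)\}.$$

**Lemma 8.** *Let $T$ be maximal among the irredundant subsets of $S\cup\{r\}$, with $r\in T$. Then*
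$$T=\{r\}\cup E\cup(B\setminus U)\quad\text{for some }E\in\mathcal E,\ U\in\mathcal U.$$

*Proof.* Let $E=T\cap A$, which belongs to $\mathcal E$. For each $z\in E\cup\{r\}$ choose $q(z)$ private for $z$ in $T$, and let $W$ be the set of these elements. No element of $p(B)$ has a neighbour in $A\cup\{r\}$, so $W\cap p(B)=\emptyset$. Hence $U=B\cap\Gamma(W)$ belongs to $\mathcal U$.

Put $T'=\{r\}\cup E\cup(B\setminus U)$. No element of $T\cap B$ has a neighbour in $W$, so $T\subseteq T'$.

The set $T'$ is irredundant. For $z\in E\cup\{r\}$, the element $q(z)$ has no neighbour in $B\setminus U$, so it is private for $z$ in $T'$. For $x\in B\setminus U$, the element $p(x)$ is private for $x$ in $S\cup\{r\}$, and hence in $T'$. Maximality gives $T=T'$. ∎

**Lemma 9.** *Each of $\mathcal E$ and $\mathcal U$ can be listed without repetition, with polynomial delay and polynomial space.*

*Proof.* Decide the membership of elements one at a time, by backtracking, and enter only branches that contain a member of the family. It suffices to test in polynomial time, for disjoint sets $X$ and $X'$, whether some member contains $X$ and avoids $X'$.

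The family $\mathcal E$ is closed under taking subsets, so the test is whether $X\in\mathcal E$.

The largest member of $\mathcal U$ avoiding $X'$ is the union of those sets $B\cap\Gamma(w)$, $w\notin p(B)$, that avoid $X'$. The test is whether this union contains $X$. ∎

**Lemma 10 (charging).** *Let $\mathcal F$ be $\mathcal E$ or $\mathcal U$. There is a polynomial-time computable map $\Phi$ from $\mathcal F$ to the solutions with the following property. From any $M$ in its image, one can compute in polynomial time a doubly irredundant set $D(M)$ such that*
$$|\Phi^{-1}(M)|\le 2^{|D(M)|}.$$

*Proof for $\mathcal E$.* Put $\Phi(E)=\operatorname{ext}(E\cup\{r\})$ and $D(M)=M\cap A$. Every preimage of $M$ is a subset of $D(M)$, which gives the bound.

Let $x\in D(M)$. Since $D(M)\subseteq S$, the element $p(x)$ is private for $x$ in $D(M)$. It is not private for $x$ in $M$, because $p(x)\sim r$ and $r\in M\setminus\{x\}$. A private neighbour of $x$ in $M$ is therefore a second private neighbour of $x$ in $D(M)$. So $D(M)$ is doubly irredundant.

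*Proof for $\mathcal U$.* Given $U\in\mathcal U$, compute an inclusion-minimal $W\subseteq V\setminus p(B)$ with $B\cap\Gamma(W)=U$. To do so, start with all $w\notin p(B)$ satisfying $B\cap\Gamma(w)\subseteq U$, and delete unnecessary elements in order. We claim that
$$I_U=W\cup p(B\setminus U)$$
is irredundant.

- Let $w\in W$. By minimality, some $u\in U$ has $\Gamma(u)\cap W=\{w\}$. This $u$ has no neighbour in $p(B\setminus U)$, so it is private for $w$ in $I_U$.
- Let $x\in B\setminus U$. Then $x$ has no neighbour in $W$, and its only neighbour in $p(B)$ is $p(x)$. So $x$ is private for $p(x)$ in $I_U$.

Put $\Phi(U)=\operatorname{ext}(I_U)$. For a solution $M$ define
$$L(M)=\{x\in B: p(x)\notin M\},$$
$$Z(M)=\{x\in B: p(x)\in M\text{ and }|\Gamma(x)\cap M|\ge2\}.$$
If $\Phi(U)=M$, then
$$L(M)\ \subseteq\ U\ \subseteq\ L(M)\cup Z(M). \tag{3}$$
The first inclusion holds because $p(B\setminus U)\subseteq M$. For the second, let $x\in U$ with $p(x)\in M$. Then $x$ also has a neighbour in $W\subseteq M$. This neighbour differs from $p(x)$, since $W\cap p(B)=\emptyset$. So $x\in Z(M)$.

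By (3), $M$ has at most $2^{|Z(M)|}$ preimages. Put $D(M)=p(Z(M))$, which has size $|Z(M)|$.

For $x\in Z(M)$, the element $x$ is private for $p(x)$ in $D(M)$. It is not private for $p(x)$ in $M$, since $|\Gamma(x)\cap M|\ge 2$. As $D(M)\subseteq M$, a private neighbour of $p(x)$ in $M$ is a second private neighbour of $p(x)$ in $D(M)$. So $D(M)$ is doubly irredundant. ∎

Lemma 10 and Theorem 2 give
$$|\mathcal E|\le\mu^5\qquad\text{and}\qquad|\mathcal U|\le\mu^5. \tag{4}$$

## 5. The algorithms

### Proof of Theorem 1(a)

Consider the tree whose nodes are the pairs $(S,i)$ with $0\le i\le n$ and $S\in\mathcal M_i$. The root is $(\emptyset,0)$, and the parent of $(T,i+1)$ is
$$\bigl(\operatorname{ext}_i(T\setminus\{v_{i+1}\}),\ i\bigr).$$
The nodes at level $n$ are the solutions.

For $S\in\mathcal M_i$, maximality gives $\operatorname{ext}(S)\cap V_i=S$. Thus **$\operatorname{ext}$ is injective on each level**, and each level has at most $\mu$ nodes.

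Let $(T,i+1)$ be a child of $(S,i)$, and put $r=v_{i+1}$. If $r\notin T$, then $T\in\mathcal M_i$, so $T=S$. If $r\in T$, then $T\subseteq S\cup\{r\}\subseteq V_{i+1}$, so Lemma 8 applies. Every child therefore occurs among the candidates
$$S\qquad\text{and}\qquad\{r\}\cup E\cup(B\setminus U)\quad(E\in\mathcal E,\ U\in\mathcal U).$$
These candidates are pairwise distinct, because $\{r\}$, $A$ and $B$ are disjoint.

Generate the candidates by two nested loops, using Lemma 9. Keep those that lie in $\mathcal M_{i+1}$ and have parent $(S,i)$. Both tests take polynomial time. So the children are listed in time
$$O^*\bigl(1+|\mathcal E|\,|\mathcal U|\bigr). \tag{5}$$

Traverse the tree depth first and output the nodes at level $n$. There are at most $(n+1)\mu$ nodes, so (4) and (5) give total time $O^*(\mu^{11})$. The traversal stores the states of at most $n$ suspended child generators, each of polynomial size. ∎

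### Proof of Theorem 1(b)

The preceding algorithm might spend a long time at one node before producing many solutions. We show that a large family $\mathcal E$ or $\mathcal U$ can itself be converted quickly into many solutions. At first we allow repetitions.

Run phases $\ell=1,2,\dots$. In phase $\ell$, put $t=2^\ell$ and start the depth-first traversal afresh. On entering a node $(S,i)$, do the following.

1. Emit $\operatorname{ext}(S)$. If more than $(n+1)t$ nodes have been entered in this phase, abort the phase.
2. If $i<n$, consider the families $\mathcal E$ and $\mathcal U$ for $S$ and $r=v_{i+1}$. Use Lemma 9 to count each of them, stopping at $t^9+1$. If one of them has more than $t^9$ members:
   - emit $\Phi(F)$ for its first $t^9+1$ members $F$;
   - if some of the corresponding sets $D(\Phi(F))$ have size at least $8\ell$, apply Corollary 7 to one of them;
   - abort the phase.
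3. If the phase was not aborted, continue the traversal as in part (a).

If a traversal finishes, it has emitted every solution, and the whole process stops.

**Claim.** *An aborted phase emits more than $t$ distinct solutions.*

If it is aborted in step 1, then more than $t$ nodes of some level were entered, and $\operatorname{ext}$ is injective on that level. If it is aborted in step 2 and Corollary 7 is applied, that corollary gives the claim. In the remaining case, Lemma 10 shows that each solution $\Phi(F)$ emitted in step 2 has at most $2^{8\ell}=t^8$ preimages. The $t^9+1$ members thus give more than $t$ distinct solutions. This proves the claim.

*Time.* A phase enters at most $(n+1)t+1$ nodes. Step 2 costs $O^*(t^9)$ per node. Children are generated only when $|\mathcal E|,|\mathcal U|\le t^9$, at cost $O^*(t^{18})$ by (5). Hence phase $\ell$ takes time $O^*(2^{19\ell})$.

Let $1\le j\le\mu$. By the claim, at least $j$ distinct solutions have been emitted by the end of phase $\max(1,\lceil\log j\rceil)$, or by termination if that comes first. This takes time $O^*(j^{19})$. A phase with $2^\ell\ge\mu$ cannot be aborted, so the process stops within time $O^*(\mu^{19})$.

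*Space.* Since $\mu\le2^n$, only phases $\ell\le n$ are run. All counters therefore have polynomially many bits, and the process uses polynomial space.

*Removing repetitions.* We use recomputation, a standard device (see, for example, [3]). When the process makes its $a$-th emission, run a second copy from the start through its first $a-1$ emissions. Output the current solution only if it differs from all of those.

The first $\tau$ steps of the process now cost $O^*(\tau^2)$, and the space remains polynomial. This gives the bounds $O^*(j^{38})$ and $O^*(\mu^{38})$. ∎

### Proof of Theorem 3

Let $V$ be the disjoint union of the vertex set and the edge set of the hypergraph. Let $\sim$ be the symmetric incidence relation, with no loops.

If $I$ is a set of vertices and $J$ is a set of edges, then $I\cup J$ is irredundant for $\sim$ exactly when $I$ and $J$ are both irredundant in the hypergraph. So the solutions are exactly the sets $I\cup J$ in which $I$ and $J$ are both maximal irredundant.

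Run the algorithm of Theorem 1(b), and emit $I$ and $J$ separately for each output. Any $k^2$ distinct pairs $(I,J)$ have at least $k$ distinct first components or at least $k$ distinct second components. Hence, within time $O^*(k^{76})$, either at least $k$ distinct sets have been emitted or the algorithm has finished. Remove repetitions by recomputation as above. ∎

## 6. Minimal redundant sets in bipartite graphs

We return to graphs and closed neighbourhoods. A vertex $v\in R$ is *redundant in $R$* if it has no private neighbour with respect to $R$, that is, if $N[v]\subseteq N[R\setminus\{v\}]$.

Keeping $v$ and one other vertex of $R$ dominating each element of $N[v]$ preserves this property. Hence:

$(\ast)$ *If $R$ is a minimal redundant set and $v$ is redundant in $R$, then $|R|\le\deg(v)+2$.*

**Proof of Theorem 4.** The decision problem is in NP, since minimality can be checked by deleting one vertex at a time.

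Tovey [11] proved that satisfiability is NP-complete for CNF formulas with at most three literals per clause and at most three occurrences of each variable. Take such a formula $\varphi$, with variables $u_1,\dots,u_k$ and clauses $C_1,\dots,C_m$. We may assume $k\ge7$.

As in [5, Theorem 5.3], satisfying assignments will correspond to sets with one redundant vertex and one neighbour of that vertex. The new point is that all other minimal redundant sets are small.

*Construction.* One side of the bipartite graph $G$ consists of a hub $h$, a leaf $g$, the literals $u_i,\bar u_i$, and clause vertices $c_1,\dots,c_m$. The other side is given by this table.

| Vertices | Neighbourhood of each |
|---|---|
| $e$ | $\{h,g,c_1,\dots,c_m\}$ |
| twins $a_i,a_i'$, for $i\le k$ | $\{h,u_i,\bar u_i\}$ |
| twins $b_j,b_j'$, for $j\le m$ | $\{h,c_j\}$ |
| $d_{j,\lambda}$, for each literal $\lambda\in C_j$ | $\{c_j,\lambda\}$ |

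All vertices except $h$ and $e$ have degree at most 6. We show that $\varphi$ is satisfiable if and only if $G$ has a minimal redundant set of size at least 9.

*Suppose that $\varphi$ is satisfiable.* Fix a satisfying assignment. Let $R$ consist of $h$, $e$, all $c_j$, and the $k$ **false** literals. Then $|R|\ge9$, and $h$ is redundant in $R$. Every other vertex of $R$ has a private neighbour:

- $e$ has $g$;
- each false literal has itself;
- $c_j$ has $d_{j,\lambda}$, where $\lambda$ is a true literal of $C_j$.

So only $h$ can be redundant in a subset of $R$. Deleting $e$ makes $h$ its own private neighbour. Deleting $c_j$ makes $b_j$ private for $h$. Deleting the false literal of variable $i$ makes $a_i$ private for $h$. Thus $R$ is a minimal redundant set.

*Conversely, let $R$ be a minimal redundant set with $|R|\ge9$.* By $(\ast)$, only $h$ and $e$ can be redundant in $R$. If $e$ were redundant, then $g\in R$, and $\{e,g\}$ would be a smaller redundant set. So $h\in R$, and **$h$ is the only redundant vertex of $R$**.

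The set $R$ cannot contain both members $w,w'$ of one of the listed twin pairs, because $N[w]\subseteq N[w']\cup N[h]$. A twin outside $R$ is not private for $h$, so it has a neighbour in $R\setminus\{h\}$. Hence $R$ contains every $c_j$ and at least one literal of every variable.

Since $h$ is not its own private neighbour, $R$ contains a neighbour $y$ of $h$.

- If $y\in\{b_j,b_j'\}$, then $N[y]\subseteq N[h]\cup N[c_j]$. So $y$ is redundant, a contradiction.
- If $y\in\{a_i,a_i'\}$, let $\lambda\in R$ be a literal of variable $i$. Then $y$ dominates $\lambda$, the hub dominates $a_i$ and $a_i'$, and each $d_{j,\lambda}$ is dominated by $c_j$. So $\lambda$ is redundant, a contradiction.

Therefore $e\in R$.

Now fix $j$. The vertices $c_j$ and $e$ are dominated by $e$, and $b_j,b_j'$ are dominated by $h$. Since $c_j$ is not redundant, it has a private neighbour of the form $d_{j,\lambda}$, and then $\lambda\notin R$.

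So the literals outside $R$ meet every clause and include no complementary pair. Setting them to true satisfies $\varphi$. This proves NP-completeness.

*Consequence for listing.* If $\varphi$ is unsatisfiable, $G$ has at most $(n+1)^8$ minimal redundant sets, where $n=|V(G)|$. Given an output-polynomial algorithm, run it for the polynomial time it would be allowed on an output of that size. Then $\varphi$ is unsatisfiable exactly when the algorithm stops within this time and outputs no set of size at least 9. This would give P = NP. ∎

## 7. Concluding remarks

The exponents in Theorem 1 are not optimized. The theorem does not give polynomial delay, so the algorithms of [1, 5, 7] remain faster on their classes. Whether polynomial delay is possible for all graphs remains open, as does the best constant in Theorem 2.
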